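\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\flow}{\rightsquigarrow}

\title{Sperner's problem in the absolute order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The absolute order of a finite Coxeter group compares elements by their shortest factorizations into reflections. Gaetz and Gao proved that this poset is strongly Sperner when the group has no factor of type $D$, and conjectured that the same holds in type $D$. We prove their conjecture by constructing a normalized matching flow on the absolute order of $D_n$ for every $n$. Hence the absolute order of every finite Coxeter group is strongly Sperner.

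The construction also applies to random set partitions. We show that for all $n$ and $-1\leq\alpha<1$, the exchangeable Gibbs partitions of index $\alpha$ with $n,n-1,\dots,1$ blocks can be coupled so that each arises from the previous one by merging two blocks. For $\alpha=0$ this was a problem of Pitman, solved by Goldschmidt, Martin and Span\`o, who left the general case open. Both results are obtained by collapsing the flow problem to a triangular linear system, whose solution is controlled by a maximum principle.
\end{abstract}

\section{Introduction}
\subsection{Sperner's problem and normalized flows}
In 1928, Sperner \cite{sperner} showed that no antichain in the Boolean lattice is larger than its middle level. \emph{Sperner's problem} for a finite graded poset $P$ is to decide whether its largest level is likewise a largest antichain. If, for every $j$, no union of $j$ antichains is larger than the union of the $j$ largest levels, then $P$ is \emph{strongly Sperner}.

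One way to prove this is to construct a \emph{normalized matching flow}. This consists of a coupling, for every two consecutive levels, of the uniform distributions on these levels, supported on the pairs in which one element covers the other. Concatenating the couplings gives a random chain whose element in each level is uniform. Such a chain meets a union $U$ of $j$ antichains at most $j$ times, so
$$\sum_{L}\frac{|U\cap L|}{|L|}\leq j,$$
where the sum is over the levels. Thus $P$ is strongly Sperner. Kleitman \cite{kleitman} proved that such a flow exists if and only if $P$ has the LYM property. Harper \cite{harper} proved that if two posets have normalized matching flows and log-concave rank sequences, then so does their Cartesian product. Recently, Falgas-Ravry, R\"aty and Tomon \cite{FRT} used Harper's construction to build a nearly uniform flow on the hypergrid, which was the key step in their solution of Dedekind's problem there. In this paper, we carry the construction over to posets that are not products.

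\subsection{The absolute order}
Let $W$ be a finite Coxeter group. For $x\in W$, let $\ell(x)$ be the least number of reflections whose product is $x$. The \emph{absolute order} $\Abs(W)$ is the poset on $W$ in which $x\leq y$ if $\ell(x)+\ell(x^{-1}y)=\ell(y)$. It is graded by $\ell$, and $y$ covers $x$ when $x^{-1}y$ is a reflection and $\ell(y)=\ell(x)+1$. The sizes of its levels are the coefficients of $\prod_i(1+\epsilon_iz)$, where the $\epsilon_i$ are the exponents of $W$ \cite{carter,solomon}.

Sperner's problem has been studied for each of the standard orders on $W$. Stanley \cite{stanley} solved it for the Bruhat order of Weyl groups, and Gaetz and Gao \cite{GGweak} for the weak order of the symmetric group. For the absolute order, Harper and Kim \cite{HK} treated the symmetric group, and Harper, Kim and Livesay \cite{HKL} treated types $A$ and $B$. Gaetz and Gao \cite{GG} proved that $\Abs(W)$ has a normalized matching flow for every irreducible finite Coxeter group $W$ that is not of type $D$, and also for the complex reflection groups $G(m,1,n)$. They conjectured the remaining case of type $D_n$. Our main result proves this conjecture.

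\begin{theorem}\label{thm:main}
For every $n\geq 2$, the poset $\Abs(D_n)$ has a normalized matching flow. In particular, it is strongly Sperner.
\end{theorem}

The absolute order of a direct product is the Cartesian product of the absolute orders. The rank sequences are log-concave, as their generating polynomials are real-rooted. Therefore, Theorem \ref{thm:main} and the quoted results of \cite{GG,harper} settle Sperner's problem for all finite Coxeter groups.

\begin{corollary}
For every finite Coxeter group $W$, the poset $\Abs(W)$ has a normalized matching flow. The maximum size of a union of $j$ antichains in $\Abs(W)$ is the sum of the $j$ largest coefficients of $\prod_i(1+\epsilon_iz)$.
\end{corollary}

\subsection{Gibbs fragmentation processes}
Our second result concerns a weighted form of the same problem. Given positive numbers $w_1,w_2,\dots$, let $\Pi_{n,k}$ be the random partition of $\{1,\dots,n\}$ into $k$ blocks in which the probability of $\{B_1,\dots,B_k\}$ is proportional to $w_{|B_1|}\cdots w_{|B_k|}$. A \emph{Gibbs fragmentation process} is a coupling of $\Pi_{n,1},\dots,\Pi_{n,n}$ in which each partition is obtained from the previous one by splitting one block in two. Of particular interest are the weights
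\begin{equation}\label{eq:weights}
w_s=(1-\alpha)(2-\alpha)\cdots(s-1-\alpha),\qquad \alpha<1,
\end{equation}
where $w_1=1$. By a theorem of Gnedin and Pitman \cite{GP}, these weights and their limit as $\alpha\to-\infty$ are the ones that arise from infinite exchangeable Gibbs partitions. For example, $\Pi_{n,k}$ is then the Pitman--Yor partition with parameters $(\alpha,\theta)$ conditioned to have $k$ blocks.

Berestycki and Pitman \cite{BP} constructed Gibbs fragmentation processes for a family of weights that contains the cases $\alpha=-1$ and $\alpha=1/2$. The case $\alpha=0$, which describes the cycles of a random permutation, was posed as a problem by Pitman \cite{pitman} and solved by Goldschmidt, Martin and Span\`o \cite{GMS}. For general $\alpha$, the latter authors obtained a partial extension, which couples the sets of least elements of the blocks but not the partitions themselves. To our knowledge, no value other than $-1,0,1/2$ was known to admit a fragmentation process for all $n$. We prove the following.

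\begin{theorem}\label{thm:gibbs}
For every $-1\leq\alpha<1$ and every $n$, the weights \eqref{eq:weights} admit a Gibbs fragmentation process.
\end{theorem}

This covers the whole range $0\leq\alpha<1$ in which exchangeable Gibbs partitions can have infinitely many blocks. The statement is false when $\alpha$ is sufficiently negative, as we recall in the concluding remarks. We do not determine the exact range.

\subsection{Proof outline}
We start from the way flows are built in \cite[Section 4.1]{FRT}, following \cite{harper}. There, two consecutive levels are collapsed according to the value of the last coordinate. Each unit of flow either raises this coordinate or follows an inductively constructed flow in the other coordinates. The collapsed graph is a path, so there is just one candidate for the flow, and log-concavity shows that it is non-negative.

In our setting, the last coordinate is replaced by the size of a randomly marked block, or cycle. Either the marked block absorbs another block, or we apply induction to the unmarked blocks. (Conditioning on one part in order to build a monotone coupling also appears in the work of Luczak and Winkler \cite{LW} on random trees.) The size of the marked block can now jump by any amount, so the collapsed graph is not a path. However, we need the unmarked blocks to keep the correct distribution. We ensure this by fixing the proportions in which flow leaves each vertex, and then there is again just one candidate. In Section \ref{sect:flows}, we show that if this candidate violates a constraint, then the violation persists up to the last vertex, contradicting conservation of mass. This step uses log-convexity of the block weights, in the spirit of Kaluza's theorem \cite{kaluza}.

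In Section \ref{sect:D}, we prove Theorem \ref{thm:main}. The special feature of type $D$ is that negative cycles can only be created in pairs. Our induction confines this difficulty to the top two levels of the poset, where we construct the flow directly. In Section \ref{sect:gibbs}, we prove Theorem \ref{thm:gibbs}.

\subsection{Notation}
The words \emph{increasing} and \emph{decreasing} are meant in the weak sense. If $\lambda$ is a finite multiset of positive integers, then $|\lambda|$ is the sum of its elements and $m_s(\lambda)$ is the multiplicity of $s$. A positive sequence $(u_s)$ is \emph{log-convex} if $u_{s+1}/u_s$ is increasing, and \emph{log-concave} if it is decreasing. A \emph{flow} between distributions on two consecutive levels of a graded poset is a coupling of them that is supported on cover pairs.

\section{Configurations and marked blocks}\label{sect:config}
In this section, we set up a common language for the two theorems. First, we note that symmetries can be factored out. This reduction is standard, and is a special case of Harper's theory of flow morphisms \cite{harper}.

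\begin{lemma}\label{lemma:orbits}
Let a finite group act on a graded poset by automorphisms, and let $\mu,\mu'$ be invariant distributions on two consecutive levels. Suppose that the induced distributions on orbits have a coupling supported on pairs of orbits that are joined by a cover pair. Then there is a flow between $\mu$ and $\mu'$.
\end{lemma}

\begin{proof}
Choose two orbits according to the coupling, and then a uniformly random cover pair between them. The cover pairs between two orbits form a biregular bipartite graph, so each end of the chosen pair is uniform in its orbit.
\end{proof}

In both applications, the orbits have the following form. We are given positive \emph{block weights} $\omega_1,\omega_2,\dots$ and a set of \emph{cores}. Each core $\nu$ has an integer size $|\nu|\geq0$ and a weight $\wt(\nu)>0$. There are finitely many cores of each size, and the only one of size $0$ is the \emph{empty core}, which has weight $1$. A \emph{configuration} is a pair $(\lambda,\nu)$, where $\nu$ is a core and $\lambda$ is a finite multiset of positive integers, called \emph{blocks}. Its size is $|\lambda|+|\nu|$, and its weight is
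$$\wt(\nu)\prod_{s\geq1}\frac{\omega_s^{m_s(\lambda)}}{m_s(\lambda)!}.$$
Let $Z_{n,k}$ be the total weight of the configurations of size $n$ with $k$ blocks. Note that $Z_{n,k}>0$ for $n\geq k\geq1$. When $Z_{n,k}>0$, let $\mu_{n,k}$ be the distribution on these configurations that is proportional to the weight.

A \emph{merge} replaces two blocks $a,b$ by the block $a+b$. There may also be a list of \emph{core moves}, each of which replaces one block $a$ and the core $\nu$ by a core of size $|\nu|+a$, regardless of the other blocks. We write $\mu_{n,k}\flow\mu_{n,k-1}$ if these distributions can be coupled so that the second configuration is obtained from the first by one merge or one core move.

To \emph{mark} a block is to select one at random, a block $s$ being selected with probability proportional to $\phi(s)$. We use two rules:
\begin{itemize}
\item the \emph{uniform rule} $\phi(s)=1$;
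\item the \emph{linear rule} $\phi(s)=s-\alpha$ with $\alpha<1$, used only when the empty core is the only core.
\end{itemize}
In both cases, the sum of $\phi$ over the blocks of a configuration depends only on $n$ and $k$. We denote it by $\Phi_{n,k}$, so $\Phi_{n,k}=k$ or $\Phi_{n,k}=n-\alpha k$. Set $u_s=\phi(s)\omega_s$.

\begin{lemma}\label{lemma:marking}
Let $n\geq k\geq1$, and mark a block in a configuration with distribution $\mu_{n,k}$. The marked block equals $s$ with probability
$$\frac{u_sZ_{n-s,k-1}}{\Phi_{n,k}Z_{n,k}},$$
and conditioned on this, the rest of the configuration has distribution $\mu_{n-s,k-1}$.
\end{lemma}

\begin{proof}
Let $C$ be obtained from a configuration $C'$ by adding a block $s$, and suppose that $C$ has $m$ blocks equal to $s$. Then $\wt(C)=\wt(C')\omega_s/m$, and a block $s$ is marked in $C$ with probability $m\phi(s)/\Phi_{n,k}$. The product of these two quantities is $u_s\wt(C')/\Phi_{n,k}$.
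\end{proof}

\section{Normalized flows by collapsing}\label{sect:flows}
\subsection{The collapsed system}
Throughout this section, fix $n\geq k\geq2$ and a marking rule, and set $h=n-k+2$. For $1\leq t\leq h$, write
$$a_t=Z_{n-t,k-1},\qquad b_t=Z_{n-t,k-2},$$
and for $t<h$, write $M_t=\Phi_{n-t,k-1}$. Then $a_t>0$ for $t<h$, while $a_h=0$ and $b_h>0$. The sequence $M_t$ is positive and decreasing. By Lemma \ref{lemma:marking}, the marked block has distribution proportional to $u_ta_t$ under $\mu_{n,k}$, and proportional to $u_tb_t$ under $\mu_{n,k-1}$. The same lemma gives
\begin{equation}\label{eq:conv}
M_sa_s=\sum_{t=s+1}^{h}u_{t-s}b_t\qquad(s<h).
\end{equation}
Define
$$\Lambda=\frac{\sum_tu_ta_t}{\sum_tu_tb_t}=\frac{\Phi_{n,k}Z_{n,k}}{\Phi_{n,k-1}Z_{n,k-1}},\qquad K(t,s)=\frac{u_su_{t-s}}{u_t}\quad(1\leq s<t).$$
The \emph{collapsed system} has unknowns $\theta_1,\dots,\theta_{h-1}$. With $F_t=\sum_{s<t}K(t,s)\theta_s$, it consists of the equations
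\begin{equation}\label{eq:system}
a_t(1-M_t\theta_t)+b_tF_t=\Lambda b_t\qquad(1\leq t<h).
\end{equation}
It is triangular, so it has a unique solution. By \eqref{eq:conv}, we have $\sum_{t\leq h}u_tb_tF_t=\sum_{s<h}u_sa_sM_s\theta_s$. Hence, multiplying \eqref{eq:system} by $u_t$ and summing over $t<h$ gives
\begin{equation}\label{eq:last}
F_h=\Lambda.
\end{equation}
Say that $\theta_t$ is \emph{feasible} if $0\leq M_t\theta_t\leq1$.

\begin{lemma}\label{lemma:reduction}
Suppose that $\mu_{N,k-1}\flow\mu_{N,k-2}$ for every $N<n$ for which both distributions are defined. If $\theta_1,\dots,\theta_{h-1}$ are feasible, then $\mu_{n,k}\flow\mu_{n,k-1}$.
\end{lemma}

\begin{proof}
Sample a configuration from $\mu_{n,k}$ and mark a block $s$. Then do one of the following.
\begin{itemize}
\item With probability $M_s\theta_s$, mark a second block in the rest of the configuration and merge it with the first. The merged block keeps the mark.
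\item Otherwise, leave the marked block alone and apply the coupling $\mu_{n-s,k-1}\flow\mu_{n-s,k-2}$ to the rest.
\end{itemize}
If $b_s=0$, then \eqref{eq:system} gives $M_s\theta_s=1$, so the second option is only used when it makes sense.

By Lemma \ref{lemma:marking}, the first option produces the marked block $t>s$ with conditional probability $u_{t-s}b_t/(M_sa_s)$. Under either option, given that the final marked block is $t$, the rest has distribution $\mu_{n-t,k-2}$. The probability that the final marked block is $t$ is proportional to
$$u_ta_t(1-M_t\theta_t)+\sum_{s<t}u_s\theta_su_{t-s}b_t=\Lambda u_tb_t.$$
Here we used \eqref{eq:system} for $t<h$. For $t=h$, the first term is absent and we used \eqref{eq:last}. Thus, the outcome is distributed as a sample from $\mu_{n,k-1}$ with a marked block.
\end{proof}

\subsection{A maximum principle}
It remains to decide when the solution is feasible. Let $\kappa_t=\sum_{s<t}K(t,s)$, so that $\kappa_1=0$. Call $(u_s)$ \emph{admissible} if it is log-convex and $(\kappa_t)$ is increasing. This property is not affected if $(u_s)$ is multiplied by a positive constant.

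\begin{lemma}\label{lemma:comparison}
Let $(u_s)$ be admissible and $t<h$. If $\theta_t\geq\max\{0,\theta_1,\dots,\theta_{t-1}\}$, then $F_{t+1}\geq F_t$. If $\theta_t\leq\min\{0,\theta_1,\dots,\theta_{t-1}\}$, then $F_{t+1}\leq F_t$.
\end{lemma}

\begin{proof}
For $s<t$, log-convexity gives $u_{t+1-s}/u_{t-s}\leq u_{t+1}/u_t$, that is, $K(t+1,s)\leq K(t,s)$. Both statements now follow from the identity
\[F_{t+1}-F_t=(\kappa_{t+1}-\kappa_t)\theta_t+\sum_{s<t}\big(K(t,s)-K(t+1,s)\big)(\theta_t-\theta_s).\qedhere\]
\end{proof}

When $b_t>0$, write $\rho_t=a_t/b_t$. For $t<h$, equation \eqref{eq:system} then reads
\begin{equation}\label{eq:theta}
\theta_t=\frac{1}{M_t}+\frac{F_t-\Lambda}{M_t\rho_t}=-\frac{\Lambda-F_t-\rho_t}{M_t\rho_t}.
\end{equation}
The next lemma says that a violation of feasibility cannot be repaired later.

\begin{lemma}\label{lemma:maximum}
Let $(u_s)$ be admissible, let $1\leq t_0<h$, and let $b_1,\dots,b_{t_0}>0$. Suppose that
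\begin{itemize}
\item[(i)] $M_t\rho_t$ is decreasing for $1\leq t\leq t_0$, and
\item[(ii)] $\rho_{t+1}\leq\rho_t$ whenever $t<t_0$ and $\rho_t<\Lambda$.
\end{itemize}
If one of $\theta_1,\dots,\theta_{t_0}$ is not feasible, then one of the following holds:
\begin{itemize}
\item[(A)] $\theta_{t_0}=\max_{s\leq t_0}\theta_s$ and $F_{t_0+1}\geq F_{t_0}>\Lambda$;
\item[(B)] $\theta_{t_0}=\min_{s\leq t_0}\theta_s$ and $F_{t_0+1}\leq F_{t_0}<\Lambda-\rho_{t_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be the first index at which feasibility fails. Consider two cases.

First, suppose that $\theta_t>1/M_t$. Then $F_t>\Lambda$ by \eqref{eq:theta}. Also, $\theta_s\leq1/M_s\leq1/M_t$ for $s<t$, so $\theta_t$ is positive and is the largest value so far. Lemma \ref{lemma:comparison} gives $F_{t+1}\geq F_t>\Lambda$. If $t<t_0$, then (i) and the first expression in \eqref{eq:theta} show that $\theta_{t+1}\geq\theta_t$. Thus, the same situation occurs at $t+1$, and by repeating the argument we reach (A).

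Now suppose that $\theta_t<0$. Then $\theta_t$ is the smallest value so far, and $\Lambda-F_t-\rho_t>0$ by \eqref{eq:theta}. The earlier values are non-negative, so $F_t\geq0$ and hence $\rho_t<\Lambda$. By (ii), we have $\rho_t\geq\rho_{t+1}\geq\dots\geq\rho_{t_0}$. Lemma \ref{lemma:comparison} gives $F_{t+1}\leq F_t$, so if $t<t_0$, then
$$\Lambda-F_{t+1}-\rho_{t+1}\geq\Lambda-F_t-\rho_t>0.$$
By (i) and the second expression in \eqref{eq:theta}, we get $\theta_{t+1}\leq\theta_t$. Repeating this step, we reach (B).
\end{proof}

\begin{lemma}\label{lemma:step}
Let $k\geq3$, let $(u_s)$ be admissible, and suppose that (i) and (ii) hold with $t_0=h-1$. If $\mu_{N,k-1}\flow\mu_{N,k-2}$ for all $k-1\leq N<n$, then $\mu_{n,k}\flow\mu_{n,k-1}$.
\end{lemma}

\begin{proof}
As $k\geq3$, all the $b_t$ are positive. Both (A) and (B) contradict \eqref{eq:last}, so every $\theta_t$ is feasible by Lemma \ref{lemma:maximum}. Now apply Lemma \ref{lemma:reduction}.
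\end{proof}

\section{The absolute order of type $D$}\label{sect:D}
\subsection{Signed cycle types}
The group $B_n$ consists of the signed permutations of the coordinates of $\mathbb{R}^n$. A cycle of the underlying permutation is \emph{positive} or \emph{negative} according to the product of its signs. The \emph{type} of an element is the pair $(\lambda,\nu)$ of the multisets of lengths of its positive and negative cycles. We use the following standard facts, for which see \cite{carter}.
\begin{itemize}
\item The conjugacy classes of $B_n$ correspond to the types. The class of type $(\lambda,\nu)$ has size $2^nn!\,\wt(\lambda)\wt(\nu)$, where
$$\wt(\nu)=\prod_{s\geq1}\frac{1}{(2s)^{m_s(\nu)}m_s(\nu)!}.$$
\item The subgroup $D_n$ consists of the elements with an even number of negative cycles. Its reflections exchange two coordinates, changing either both signs or neither.
\item For $x\in D_n$, the length $\ell(x)$ is the codimension of the fixed space of $x$. This is $n$ minus the number of positive cycles.
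\end{itemize}

Accordingly, let $\omega_s=1/(2s)$, and let the cores be the multisets $\nu$ with an even number of elements, weighted as above. We call the elements of a core its \emph{parts}. Then $\mu_{n,k}$ is the distribution of the type of a uniformly random element of rank $n-k$ in $\Abs(D_n)$. We allow two kinds of core moves:
\begin{itemize}
\item[(C1)] a block $a$ and a part $b$ are replaced by the part $a+b$;
\item[(C2)] a block $a+b$ is replaced by two parts $a$ and $b$.
\end{itemize}
Multiplying by a reflection whose two coordinates lie in different cycles joins these cycles, and the sign of the new cycle is the product of their signs. So merges and moves (C1) are realized by cover pairs. So are moves (C2), as one sees by joining two negative cycles. Since $B_n$ acts on $\Abs(D_n)$ by conjugation, Lemma \ref{lemma:orbits} reduces Theorem \ref{thm:main} to showing that
\begin{equation}\label{eq:goal}
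\mu_{n,k}\flow\mu_{n,k-1}\qquad\text{for all }n\geq2\text{ and }1\leq k\leq n.
\end{equation}

\subsection{The top two levels}
We begin with the case $k=1$. Let $\cE_i$ and $\cO_i$ be the restrictions of the measure $\wt$ to the multisets with sum $i$ and with an even or an odd number of parts, respectively. Let $e_i$ and $o_i$ be their total masses. With $H=\sum_{s\geq1}x^s/(2s)=-\frac12\log(1-x)$, we have
$$\sum_ie_ix^i=\cosh H,\qquad \sum_io_ix^i=\sinh H=\frac{x}{2\sqrt{1-x}},\qquad \sum_i(e_i-o_i)x^i=\sqrt{1-x}.$$
Comparing the last series with its derivative, we get
\begin{equation}\label{eq:eo}
e_0=1,\qquad o_0=0,\qquad e_i=\Big(1-\frac1i\Big)o_i\quad(i\geq1),\qquad \sum_{i\geq1}\frac{o_i}{i}=1.
\end{equation}
In particular, $\cE_1=0$, while $o_i>0$ for $i\geq1$.

Write $\langle s\rangle\mathcal{X}$ for the image of a measure $\mathcal X$ under adding a distinguished part $s$. If $\nu$ is obtained from $\nu'$ by adding a part $s$, then $s\,m_s(\nu)\wt(\nu)=\frac12\wt(\nu')$. Therefore, for $i\geq1$, selecting a part with probability proportional to its size turns
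\begin{equation}\label{eq:biased}
i\cE_i\quad\text{into}\quad\frac12\sum_{l<i}\langle i-l\rangle\cO_l,\qquad\text{and}\qquad i\cO_i\quad\text{into}\quad\frac12\sum_{l<i}\langle i-l\rangle\cE_l.
\end{equation}

\begin{lemma}\label{lemma:top}
For every $n\geq2$, we have $\mu_{n,1}\flow\mu_{n,0}$.
\end{lemma}

\begin{proof}
We construct the coupling backwards. A configuration of size $n$ with one block is determined by its core. In these terms, $\mu_{n,1}$ is proportional to $\sum_{i<n}\cE_i/(n-i)$, and $\mu_{n,0}$ is proportional to $\cE_n$.

For $1\leq j<n$, define a random operation $R_j$ on multisets with sum $n$. Select a part with probability proportional to its size, and let $l$ be the sum of the other parts.
\begin{itemize}
\item If $l<j$, then shorten the selected part from $n-l$ to $j-l$.
\item If $l\geq j$, then select a second part among the others, again with probability proportional to its size, and delete both selected parts.
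\end{itemize}
On cores, the first case reverses a move (C1), and the second reverses a move (C2). Applying \eqref{eq:biased} twice in each case, we obtain
$$R_j(n\cE_n)=j\cE_j+\sum_{l=j}^{n-1}\frac{1}{4l}\sum_{i<l}\cE_i.$$
The same formula holds with $\cO$ in place of $\cE$. For a real vector $\gamma=(\gamma_1,\dots,\gamma_{n-1})$, set $\gamma_0=0$, $G_l=\gamma_0+\dots+\gamma_l$, and
$$\eta_i(\gamma)=i\gamma_i+\sum_{l=i+1}^{n-1}\frac{G_l}{4l}\qquad(0\leq i<n).$$
Then $\sum_j\gamma_jR_j(n\cE_n)=\sum_i\eta_i(\gamma)\cE_i$, and similarly for $\cO$. Since $\cE_1=0$, it is enough to find a positive vector $\gamma$ with $\eta_i(\gamma)=1/(n-i)$ for all $i\neq1$. Indeed, we can then apply $R_j$ with probability $\gamma_j/G_{n-1}$.

Each $R_j$ preserves total mass, so for every $\gamma$,
$$\sum_i\eta_i(\gamma)e_i=nG_{n-1}e_n\qquad\text{and}\qquad\sum_i\eta_i(\gamma)o_i=nG_{n-1}o_n.$$
Eliminating $G_{n-1}$ and using \eqref{eq:eo}, we see that $\eta=\eta(\gamma)$ satisfies
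\begin{equation}\label{eq:relation}
\eta_0=\sum_{i=1}^{n-1}v_i\eta_i,\qquad\text{where }v_i=o_i\Big(\frac1i-\frac1n\Big).
\end{equation}
Here $v_i>0$ and $\sum_iv_i<1$, again by \eqref{eq:eo}.

Let $\bar\eta_i=1/(n-i)$ for $i\neq1$, and choose $\bar\eta_1$ so that $\bar\eta$ satisfies \eqref{eq:relation}. As
$$\sum_{i=1}^{n-1}\frac{v_i}{n-i}=\frac1n\sum_{i=1}^{n-1}\frac{o_i}{i}<\frac1n=\bar\eta_0,$$
we have $\bar\eta_1>1/(n-1)$. Hence, $\bar\eta_i>\bar\eta_0$ for every $i\geq1$. Now observe that
$$\eta_i(\gamma)-\eta_0(\gamma)=\Big(i-\frac1{4i}\Big)\gamma_i-\frac{G_{i-1}}{4i}-\sum_{l=1}^{i-1}\frac{G_l}{4l}.$$
So we can solve the equations $\eta_i(\gamma)-\eta_0(\gamma)=\bar\eta_i-\bar\eta_0$ successively for $\gamma_1,\dots,\gamma_{n-1}$, and all the values obtained are positive. For this $\gamma$, the vector $\eta(\gamma)-\bar\eta$ is constant and satisfies \eqref{eq:relation}. Since $\sum_iv_i<1$, it is zero.
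\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For the remaining levels, we need to know how the numbers $Z_{N,j}$ vary with $N$. Their generating function is $\sum_{N,j}Z_{N,j}x^Nz^j=e^{zH}\cosh H$. Extracting coefficients gives, for $N\geq1$,
$$E_N(z):=2^NN!\sum_jZ_{N,j}z^j=(z+N-1)\prod_{i=1}^{N-1}(z+2i-1).$$
In particular, $E_2(z)=1+2z+z^2$ and $E_3(z)=6+11z+6z^2+z^3$.

\begin{lemma}\label{lemma:ratioD}
For $j\geq2$, the ratio $Z_{N,j}/Z_{N,j-1}$ is increasing in $N\geq j$. For $j=1$, it is increasing in $N\geq3$.
\end{lemma}

\begin{proof}
We compare $N$ with $N+1$. If $N=j=2$, the two ratios are $1/2$ and $6/11$. So assume that $N\geq3$. Let $\beta_i$ be the coefficient of $z^i$ in $\beta(z)=\prod_{l=1}^{N-1}(z+2l-1)$, where $i\in\mathbb{Z}$. The nonzero coefficients form a log-concave sequence. We have $E_N=p\beta$ and $E_{N+1}=q\beta$, where $p(z)=z+N-1$ and $q(z)=(z+N)(z+2N-1)$. Using subscripts for coefficients,
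$$(q\beta)_j(p\beta)_{j-1}-(q\beta)_{j-1}(p\beta)_j=\sum_{0\leq i<i'\leq2}(p_iq_{i'}-p_{i'}q_i)(\beta_{j-1-i}\beta_{j-i'}-\beta_{j-i}\beta_{j-1-i'}).$$
The second factor in each term is non-negative by log-concavity. The three values of the first factor are $N^2-3N+1$, $N-1$ and $1$, and they are all positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:goal} by induction on $k$, for all $n$ simultaneously. The case $k=1$ is Lemma \ref{lemma:top}. For $k\geq2$, we use the uniform marking rule, so $u_s=1/(2s)$ and $M_t=k-1$. Then
$$K(t,s)=\frac12\Big(\frac1s+\frac1{t-s}\Big)\qquad\text{and}\qquad\kappa_t=\sum_{s<t}\frac1s,$$
so $(u_s)$ is admissible. If $k\geq3$, then $\rho_1,\dots,\rho_{h-1}$ is decreasing by Lemma \ref{lemma:ratioD}, and Lemma \ref{lemma:step} applies.

It remains to consider $k=2$, where the last two values of $t$ are exceptional. Here $h=n$ and $M_t=1$. By Lemma \ref{lemma:reduction}, we need to show that $0\leq\theta_t\leq1$ for $t<n$. We have $b_{n-1}=e_1=0$, so $\theta_{n-1}=1$. This settles $n=2$, so let $n\geq3$. Set $\delta=F_{n-2}-\Lambda$ and $\xi=1+\frac6{11}\delta$. Since $\rho_{n-2}=2$, we have $\theta_{n-2}=1+\delta/2$.

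Suppose that one of $\theta_1,\dots,\theta_{n-2}$ is not feasible. We claim that one of the following holds:
\begin{itemize}
\item[(A$'$)] $\delta>0$, and $\theta_s\leq\xi$ for all $s\leq n-3$;
\item[(B$'$)] $\delta<-11/6$, and $\theta_s\geq\xi$ for all $s\leq n-3$.
\end{itemize}
If only $\theta_{n-2}$ is not feasible, then $\delta>0$ or $\delta<-2$, and the claim is immediate. Otherwise, apply Lemma \ref{lemma:maximum} with $t_0=n-3$, which is allowed by Lemma \ref{lemma:ratioD}. As $\rho_{n-3}=11/6$, we have $\theta_{n-3}=1+\frac6{11}(F_{n-3}-\Lambda)$. Thus (A) implies (A$'$), and (B) implies (B$'$).

By \eqref{eq:last}, we have $\delta+F_n-F_{n-2}=0$, that is,
\begin{equation}\label{eq:final}
\delta-\sum_{s=1}^{n-3}d_s\theta_s+K(n,n-2)\Big(1+\frac\delta2\Big)+K(n,n-1)=0,
\end{equation}
where $d_s=\frac12\big(\frac1{n-2-s}-\frac1{n-s}\big)>0$. Note that
$$\sum_{s=1}^{n-3}d_s\leq\frac34,\qquad\frac14\leq K(n,n-2)\leq\frac34,\qquad\frac12\leq K(n,n-1)\leq\frac34.$$
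In case (A$'$), the left-hand side of \eqref{eq:final} is at least
$$\delta-\frac34\xi+\frac14+\frac12=\frac{13}{22}\delta>0.$$
In case (B$'$), we have $\xi<0$ and $1+\delta/2<1/12$, so it is at most
$$\delta-\frac34\xi+\frac1{16}+\frac34=\frac{13}{22}\delta+\frac1{16}<0.$$
Both cases contradict \eqref{eq:final}, and the proof is complete.
\end{proof}

\section{Gibbs partitions}\label{sect:gibbs}
In this section, the only core is the empty one, and $\omega_s=\omega_s^{(\alpha)}=w_s/s!$ with $w_s$ given by \eqref{eq:weights}. Then $\mu_{n,k}$ is the distribution of the block sizes of $\Pi_{n,k}$. Apply Lemma \ref{lemma:orbits} to the action of the symmetric group on the partition lattice. As flows between consecutive levels can be concatenated, Theorem \ref{thm:gibbs} reduces to showing that $\mu_{n,k}\flow\mu_{n,k-1}$ for $2\leq k\leq n$.

\subsection{Ratios of generalized Stirling numbers}
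Let $S_{N,j}=N!Z_{N,j}$ be the total weight of the partitions of $\{1,\dots,N\}$ into $j$ blocks. Considering the block of the last element gives
\begin{equation}\label{eq:stirling}
S_{N+1,j}=(N-\alpha j)S_{N,j}+S_{N,j-1}.
\end{equation}
For $N\geq j\geq2$, write $r_{N,j}=S_{N,j}/S_{N,j-1}$. Unlike in the previous section, these ratios need not be monotone in $N$, and we need two lemmas about them.

\begin{lemma}\label{lemma:unimodal}
Let $j\geq2$ and $\alpha<1$. The sequence $(r_{N,j})_{N\geq j}$ is first increasing and then decreasing, where either part may be empty. If $\alpha\leq1/2$, then it is increasing.
\end{lemma}

\begin{proof}
For $1\leq j\leq N$, define
$$q_{N,j}=\frac{S_{N,j-1}}{S_{N,j}},\qquad g_{N,j}=\frac{S_{N+1,j}}{S_{N,j}}=N-\alpha j+q_{N,j},\qquad p_{N,j}=\frac{q_{N,j}}{g_{N,j}}\in[0,1).$$
Let $c_{N,1}=0$, and let $c_{N,j}=g_{N,j}-g_{N,j-1}$ for $2\leq j\leq N$. As $r_{N+1,j}/r_{N,j}=g_{N,j}/g_{N,j-1}$, the difference $r_{N+1,j}-r_{N,j}$ has the same sign as $c_{N,j}$. The same identity gives $q_{N+1,j}=q_{N,j}-p_{N,j}c_{N,j}$ for $j\leq N$. Also, $q_{N+1,N+1}=g_{N,N}$. Substituting into the formula for $g_{N+1,j}$, we get
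\begin{align*}
c_{N+1,j}&=(1-p_{N,j})c_{N,j}+p_{N,j-1}c_{N,j-1}\qquad(2\leq j\leq N),\\
c_{N+1,N+1}&=\varepsilon_N+p_{N,N}c_{N,N},
\end{align*}
where $\varepsilon_N=N-\alpha(N+1)$. If $\alpha\leq1/2$, then $\varepsilon_N\geq0$ for all $N\geq1$, so every $c_{N,j}$ is non-negative. This proves the second statement.

For the first, we show by induction on $N$ that in the row $(c_{N,1},\dots,c_{N,N},\varepsilon_N)$, every entry after a positive entry is positive. This is clear for $N=1$. Suppose that it holds for $N$, and that $c_{N+1,j}>0$. By the recurrences, entry $j-1$ or entry $j$ of row $N$ is positive. So entry $j$ and all later entries of row $N$ are positive. Hence, $c_{N+1,j'}>0$ for $j<j'\leq N+1$, and $\varepsilon_{N+1}>\varepsilon_N>0$, completing the induction.

In the course of this argument, we saw that $c_{N+1,j}>0$ implies $c_{N,j}>0$ for $j\leq N$. Therefore, for fixed $j$, the values of $N$ with $c_{N,j}>0$ form an initial segment.
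\end{proof}

\begin{lemma}\label{lemma:diagonal}
Let $j\geq2$ and $\alpha<1$. Then
\begin{itemize}
\item[1.] $(N-\alpha j)r_{N,j}$ is increasing in $N\geq j$, and
\item[2.] $r_{N+1,j+1}\leq r_{N,j}$ for all $N\geq j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $m\geq0$ and $j\geq1$, let $V(m,j)=S_{m+j,j}$. Then $V(0,j)=1$, and by \eqref{eq:stirling},
$$V(m+1,j)=\sum_{i=1}^{j}\big(m+(1-\alpha)i\big)V(m,i).$$
Termwise products and partial sums of positive log-concave sequences are log-concave. So by induction on $m$, the sequence $V(m,\cdot)$ is log-concave. In other words, $\tau(m,j)=V(m,j)/V(m,j-1)$ is decreasing in $j\geq2$. It follows that each term on the right-hand side of
$$\frac{V(m+1,j)}{V(m,j)}=\sum_{d=0}^{j-1}\big(m+(1-\alpha)(j-d)\big)\frac{V(m,j-d)}{V(m,j)}$$
is increasing in $j$. Thus so is the left-hand side, which means that $\tau(m,j)$ is increasing in $m$.

Now let $m=N-j$. By \eqref{eq:stirling}, we have $(N-\alpha j)r_{N,j}=\tau(m+1,j)-1$, which gives part 1. For part 2,
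\[\frac{r_{N+1,j+1}}{r_{N,j}}=\frac{\tau(m,j+1)}{\tau(m+1,j)}\leq\frac{\tau(m,j)}{\tau(m+1,j)}\leq1.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gibbs}}
First, we check that $(\omega_s^{(\beta)})$ is admissible for $-1\leq\beta\leq0$. The ratio
$$\frac{\omega^{(\beta)}_{s+1}}{\omega^{(\beta)}_s}=1-\frac{1+\beta}{s+1}$$
is increasing in $s$. Also, for $t\geq2$ we have $\kappa_t=2r_{t,2}$, computed with the parameter $\beta$, and this is increasing by Lemma \ref{lemma:unimodal}.

We prove $\mu_{n,k}\flow\mu_{n,k-1}$ by induction on $k$. For $k=2$, we merge the two blocks. Let $k\geq3$, and note that $\rho_t=r_{n-t,k-1}$ for $1\leq t<h$. We verify the conditions of Lemma \ref{lemma:step}, with a marking rule that depends on $\alpha$.

\begin{description}
\item[Case 1.] $-1\leq\alpha\leq0$.

Use the uniform rule. Then $u_s=\omega_s^{(\alpha)}$ is admissible and $M_t$ is constant. By Lemma \ref{lemma:unimodal}, the sequence $\rho_t$ is decreasing, so (i) and (ii) hold.

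\item[Case 2.] $0<\alpha<1$.

Use the linear rule. Then $u_s=(s-\alpha)\omega_s^{(\alpha)}=(1-\alpha)\omega_s^{(\alpha-1)}$, which is admissible. We have $M_t=n-t-\alpha(k-1)$, so (i) is part 1 of Lemma \ref{lemma:diagonal}. By part 2 of the same lemma,
$$\Lambda=\frac{n-\alpha k}{n-\alpha(k-1)}\cdot r_{n,k}\leq r_{n-1,k-1}=\rho_1.$$
By Lemma \ref{lemma:unimodal}, the sequence $\rho_1,\dots,\rho_{h-1}$ is first increasing and then decreasing. If $\rho_t<\Lambda$, then $\rho_t<\rho_1$, so $t$ lies in the decreasing part. This is (ii).
\end{description}
In both cases, Lemma \ref{lemma:step} completes the induction. \qed

\section{Concluding remarks}
Case 1 of the last proof uses little about the weights \eqref{eq:weights}. It shows that a Gibbs fragmentation process exists for all $n$ whenever $w_s/s!$ is log-convex and $Z_{N,j}/Z_{N,j-1}$ is increasing in $N$ for every $j\geq2$.

Theorem \ref{thm:gibbs} cannot be extended to all $\alpha<1$; compare \cite{GMS}. As $\alpha\to-\infty$, the distribution of $\Pi_{n,k}$ tends to the uniform distribution on partitions into $k$ blocks. A limit of flows is a flow, while Spencer \cite{spencer} proved that the partition lattice does not have the LYM property for large $n$. The sequence $w_s/s!$ is log-convex exactly when $\alpha\geq-1$, so $-1$ is the natural limit of our argument. We do not know the smallest value of $\alpha$ for which a fragmentation process exists for all $n$.

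Finally, it would be interesting to know whether the flow in Theorem \ref{thm:main} can be chosen with uniformly small weights on most edges. Together with the container argument of \cite{FRT}, such a flow might determine the logarithm of the number of antichains in $\Abs(D_n)$ asymptotically.

\end{document}
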